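\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmnn}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Cutting Arbitrary $K$-Spectral Sets by Jordan Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The reference \cite{vN} introduced spectral sets, and showed that the closed unit disc is such a set for every contraction on a Hilbert space. More generally, a closed subset $X$ of the Riemann sphere that contains the spectrum of a bounded Hilbert space operator $T$ is called \emph{$K$-spectral} for $T$ if
\[\|f(T)\|\leq K\sup_{X}|f|\]
for every rational function $f$ with poles off $X$. It is \emph{spectral} when $K=1$, and \emph{completely $K$-spectral} when the same inequality holds for matrix-valued $f$ of every size. An intersection of two spectral sets need not be spectral, as is seen already for an annulus (see \cite{Pa}), although the annulus is $K$-spectral for some $K$ by \cite{Sh}. The introduction of \cite{BBC} records as open the question whether the intersection of two $K$-spectral sets is $K'$-spectral for some $K'$.

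The positive answers that we know from the literature restrict both of the sets, or their relative position. Early results of this kind appear in \cite{DP}, \cite{St}, and \cite{Le}. Finitely many spectral discs on the sphere are treated in \cite{BBC}, and further estimates for domains with circular holes are given in \cite{CG} and \cite{Ts}. The closest result to ours is in \cite{DEY}, which allows sets bounded by finitely many Ahlfors regular curves, provided that the boundaries meet transversally. It rests on writing a bounded holomorphic function on the intersection as a sum of bounded holomorphic functions on the two sets, and \cite{HNO} shows that this may be impossible when the boundaries are tangent. For arbitrary sets the question is delicate even when $T$ is a Jordan block of size 2, where a uniform bound amounts to the semiadditivity of analytic capacity (see \cite{To}, and \cite{Sa} for the sharp constant).

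In this paper one of the two sets is a fixed closed Jordan domain $Y$, and nothing at all is assumed about the other set $X$. It may have infinitely many holes, and meet $\partial Y$ in any manner. We show that the answer then depends on the harmonic measure of $Y$. For stating the result, let $G$ be a bounded Jordan domain with closure $Y$, and let $\psi$ map the unit disc conformally onto $G$. Theorems \ref{positive} and \ref{negative} combine to the following statement.

\begin{thmnn}
\begin{enumerate}[$(i)$]
\item Assume that $\log\psi'$ lies in $\mathrm{BMOA}$. If $Y$ is $K_{Y}$-spectral for $T$ and $X$ is any $K_{X}$-spectral set for $T$, then $X \cap Y$ is $CK_{Y}^{2}(K_{X}+K_{Y})$-spectral for $T$, where $C$ depends only on the $\mathrm{BMO}$ norm of $\log\psi'$.
\item Assume that the harmonic measure of $G$ is not absolutely continuous with respect to length. Then for every $K>1$ there are an operator $T$ and a compact set $X$ such that $X$ and $Y$ are completely $K$-spectral for $T$, while $X \cap Y$ is not $K'$-spectral for $T$ for any $K'$.
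\end{enumerate}
\end{thmnn}

Part $(i)$ covers every Ahlfors regular boundary, with no transversality condition, and it holds for convex domains with an absolute constant. In particular, every $K$-spectral set can be intersected with the closed numerical range at the cost of an absolute factor. Part $(ii)$ shows that the question from \cite{BBC} has a negative answer even when one of the sets is prescribed to be, say, the von Koch snowflake. Two cases are not decided here: domains whose harmonic measure is absolutely continuous although $\log\psi'\notin\mathrm{BMOA}$, and the case in which both constants in part $(ii)$ are exactly 1.

\smallskip

For part $(i)$ we do not split the given function $f$ itself. We show that for every point of $Y$ there is a bounded multiplier $b$, not small at that point, for which $bf$ does split. The multiplier comes from dualizing a weak type estimate for the Cauchy transform, an idea that is familiar from the theory of analytic capacity (see \cite{DO}). These local statements are then glued by a corona theorem of Uchiyama and a theorem of Bourgain. For part $(ii)$ we remove from $G$ many small discs on which $\psi'$ is nearly constant. Bounded holomorphic functions on the complement of these discs are then nearly martingales along a certain Markov chain, whereas those that are defined only inside $G$ can oscillate along it. An upper triangular operator, in the spirit of the Foguel--Hankel operators from \cite{Pi}, detects this difference.

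\smallskip

There are 7 sections. Section \ref{Prelim} collects the results that we quote. Section \ref{Cauchy} estimates Cauchy transforms and constructs the multipliers, and Section \ref{Cut} deduces part $(i)$. Section \ref{Mart} proves a commutator estimate for martingales, Section \ref{Discs} constructs the small discs, and Section \ref{Counter} establishes part $(ii)$. Section \ref{Examples} presents examples of both kinds, as well as a conjecture about the remaining domains.

\section*{List of Notation}

\noindent $A(Y)$ --- The algebra of continuous functions on $Y$ that are holomorphic in $G$.

\noindent $\beta(G)$ --- The $\mathrm{BMO}$ constant of $G$, defined in Equation \eqref{betadef}.

\noindent $C$ --- A constant, whose value may change between occurrences.

\noindent $\mathcal{C}\nu$ --- The Cauchy transform $\mathcal{C}\nu(z)=\int\frac{d\nu(\zeta)}{\zeta-z}$ of a complex measure $\nu$.

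\noindent $\mathbb{D}$, $\mathbb{T}$, $D(z,r)$ --- The unit disc, the unit circle, and the open disc of radius $r$ about $z$.

\noindent $\|f\|_{X}$ --- The supremum of $|f|$ (or of the operator norm of $f$) on $X$.

\noindent $G$, $Y$ --- A bounded Jordan domain and its closure.

\noindent $\ell$ --- Length, namely the one-dimensional Hausdorff measure.

\noindent $\mathcal{M}\nu$ --- The maximal function $\mathcal{M}\nu(z)=\sup_{r>0}|\nu|\big(D(z,r)\big)/r$.

\noindent $\psi$ --- A conformal map of $\mathbb{D}$ onto $G$, extended to a homeomorphism of $\overline{\mathbb{D}}$ onto $Y$.

\noindent $|S|$ --- The normalized Lebesgue measure of a subset $S$ of $\mathbb{T}$.

\noindent $\sigma(T)$ --- The spectrum of the operator $T$.

\noindent $W$ --- The operator on adapted sequences from Equation \eqref{Wdef}.

\section{Spectral Sets and Conformal Maps \label{Prelim}}

In this section we fix our conventions for the functional calculus, and state the results from function theory on which the proofs rely.

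\smallskip

If $X$ is $K$-spectral for $T$ then Runge's theorem extends the defining inequality to all the functions that are holomorphic near $X$. Polynomials are dense in $A(Y)$ by Mergelyan's theorem, so that when $Y$ is $K$-spectral for $T$ the polynomial calculus extends to a homomorphism on $A(Y)$, of norm at most $K$. We shall also meet the following mixed situation.

\begin{lem}
Assume that $Y$ is $K$-spectral for $T$, let $O$ be an open neighborhood of $\sigma(T)$, and let $h$ be continuous on $Y \cup O$ and holomorphic on $G \cup O$. Then the operator $h(T)$ from the Riesz--Dunford calculus satisfies $\|h(T)\| \leq K\|h\|_{Y}$. \label{calculus}
\end{lem}

\begin{proof}
Let $V \subseteq O$ be a compact neighborhood of $\sigma(T)$. Near a point of $V$ the function $h$ is holomorphic. Near any other point of $Y \cup V$ this set coincides with $Y$, on which $h$ is a limit of polynomials. By Bishop's localization theorem (see Chapter II of \cite{Ga}), $h$ is therefore a uniform limit on $Y \cup V$ of rational functions $h_{j}$ with poles off that set. Then $h_{j}(T) \to h(T)$, and the inequality passes to the limit.
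\end{proof}

The next theorem is due to Uchiyama \cite{U}. It is the case of the lattice $c_{0}$ in the main result of \cite{Ru}.
\begin{thm}
For every $\delta>0$ there is a constant $C(\delta)$ with the following property. If finitely many functions $b_{k} \in H^{\infty}(\mathbb{D})$ satisfy $\delta\leq\max_{k}|b_{k}|\leq1$ on $\mathbb{D}$, then there are $e_{k} \in H^{\infty}(\mathbb{D})$ with $\sum_{k}b_{k}e_{k}=1$ and $\sum_{k}|e_{k}| \leq C(\delta)$ on $\mathbb{D}$. \label{corona}
\end{thm}

Bourgain proved in \cite{Bo} that bounded operators from the disc algebra into Hilbert space are 2-summing. Explicitly, this reads as follows.
\begin{thm}
There is an absolute constant $C$ such that every bounded linear map $u$ from the disc algebra into a Hilbert space satisfies
\[\textstyle{\sum_{k}\|u(\alpha_{k})\|^{2} \leq C\|u\|^{2}\big\|\sum_{k}|\alpha_{k}|^{2}\big\|_{\overline{\mathbb{D}}}}\]
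for every finite family of functions $\alpha_{k}$ from that algebra. \label{summing}
\end{thm}

\smallskip

We measure the domain $G$ by the quantity
\begin{equation}
\beta(G)=\sup_{\psi}\big\|\log\psi'-\log\psi'(0)\big\|_{H^{2}}, \label{betadef}
\end{equation}
where $\psi$ runs over all the conformal maps of $\mathbb{D}$ onto $G$. An automorphism $\mu$ of $\mathbb{D}$ satisfies $\|\log\mu'-\log\mu'(0)\|_{H^{2}}<3$. Hence $\beta(G)$ differs by at most 3 from the Garsia norm of $\log\psi'$ for any single $\psi$, and it is finite precisely when $\log\psi'\in\mathrm{BMOA}$. As the Garsia norm does not increase under subordination, we also get
\begin{equation}
\beta\big(\psi(r\mathbb{D})\big)\leq\beta(G)+6\qquad\text{for }0<r<1. \label{dilate}
\end{equation}

\begin{prop}
If $\beta(G)\leq\beta_{0}$ then there is $C_{0}\geq1$, depending only on $\beta_{0}$, with the following property. For $z \in G$ and $d=\mathrm{dist}(z,\partial G)$ there is a Jordan domain $U$ with $z \in U \subseteq G \cap D(z,C_{0}d)$, whose harmonic measure $\omega_{U}$ at $z$ satisfies $\omega_{U}(\partial U\cap\partial G)\geq1/C_{0}$, as well as
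\[\omega_{U}\big(\big\{|\mathcal{C}\nu|+\mathcal{M}\nu>\lambda\|\nu\|/d\big\}\big) \leq C_{0}\lambda^{-1/C_{0}}\]
for every $\lambda\geq1$ and every finite measure $\nu$ supported off $\overline{U}$. \label{subdomain}
\end{prop}

\begin{proof}
By the characterization of $\mathrm{BMO}$ domains in \cite{BJ} (see also Chapter VII of \cite{GM}), there is a chord-arc domain $U \subseteq G$, with chord-arc constant at most $C$, such that $D(z,d/C) \subseteq U$, $\ell(\partial U) \leq Cd$, and $\ell(\partial U\cap\partial G) \geq d/C$. Here $C$ depends only on $\beta_{0}$. The Cauchy integral is bounded on $L^{2}(\partial U)$ by \cite{Da}. The resulting weak type estimate for measures (see Chapter 2 of \cite{To}) and the maximal theorem bound the length of the part of $\partial U$ in question by $Cd/\lambda$. Finally, Lavrentiev's theorem (see \cite{JK}) states that $\omega_{U}$ and the normalized length on $\partial U$ are $A_{\infty}$-equivalent, with constants depending only on $C$. This gives both assertions.
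\end{proof}

In the opposite situation the derivative of $\psi$ takes nearly every value.
\begin{lem}
Let $S\subseteq\mathbb{T}$ be a compact set with $\ell\big(\psi(S)\big)=0$. Then for almost every $\zeta \in S$, the image under $\psi'$ of every truncated Stolz angle at $\zeta$ is dense in $\mathbb{C}$. \label{Plessner}
\end{lem}

\begin{proof}
By Plessner's theorem (see Chapter 6 of \cite{Po}), at almost every point where the assertion fails the function $\psi'$ has a finite angular limit. If this happened on a subset of $S$ of positive measure, then $\psi'$ would be bounded on the sawtooth domain over a closed set $S' \subseteq S$ with $|S'|>0$. Both this domain and its image have rectifiable boundaries. The theorem of F. and M. Riesz would thus give $\ell\big(\psi(S')\big)>0$, against the hypothesis.
\end{proof}

\section{Cauchy Transforms on BMO Domains \label{Cauchy}}

Throughout this section $\beta(G)$ is finite, and the constants depend only on a bound for it. We show that Cauchy transforms of measures on $\partial G$ are uniformly of bounded characteristic in $G$, and then dualize this statement.

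\begin{lem}
Let $\nu$ be a measure on $\partial G$ with $\|\nu\|\leq1$, let $\psi$ be any conformal map of $\mathbb{D}$ onto $G$, and set $u=\psi'\cdot(\mathcal{C}\nu\circ\psi)$. Then $\log^{+}|u|$ has a harmonic majorant on $\mathbb{D}$ whose value at 0 is at most $C$. \label{Nevanlinna}
\end{lem}

\begin{proof}
We have to bound the means of $\log^{+}|u|$ on the circles $|w|=r$ with $\frac{1}{2} \leq r<1$. We may assume that $\nu\neq0$, and after a dilation of the plane also that $|\psi'(0)|=1$. The means of $\log^{+}|\psi'|$ are then at most $\beta(G)$. Set $G_{r}=\psi(r\mathbb{D})$, and let $h$ be the harmonic function on $G_{r}$ with boundary values $\log^{+}|\mathcal{C}\nu|$. It remains to bound $h\big(\psi(0)\big)$.

For $z\in\overline{G_{r}}$ write $d(z)=\mathrm{dist}(z,\partial G_{r})$, and define
\[\Phi(z)=|\mathcal{C}\nu(z)|+d(z)\int\frac{d|\nu|(\zeta)}{|\zeta-z|^{2}}.\]
Fix $z \in G_{r}$, set $d=d(z)$, and let $U$ be the domain from Proposition \ref{subdomain} for $G_{r}$. By Equation \eqref{dilate}, the constant $C_{0}$ is independent of $r$. Decompose $\nu$ as $\nu_{1}+\nu_{2}$, where $\nu_{1}$ is its restriction to $D(z,2C_{0}d)$. Then
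\[\|\nu_{1}\|\leq4C_{0}^{2}d\,\Phi(z),\qquad\text{and hence}\qquad|\mathcal{C}\nu_{2}(z)|\leq|\mathcal{C}\nu(z)|+\|\nu_{1}\|/d \leq C\Phi(z).\]
For $z'\in\partial U$ we have $d(z')\leq(C_{0}+1)d$, and $|\zeta-z'|\geq|\zeta-z|/2$ on the support of $\nu_{2}$. It follows that $|\mathcal{C}\nu_{2}(z')-\mathcal{C}\nu_{2}(z)|$ and $d(z')\int|\zeta-z'|^{-2}d|\nu_{2}|$ are at most $C\Phi(z)$. Since $\nu_{1}$ has no mass in $D\big(z',d(z')\big)$, we obtain
\[\Phi(z') \leq C\Phi(z)+|\mathcal{C}\nu_{1}(z')|+2\mathcal{M}\nu_{1}(z').\]
The distribution estimate from Proposition \ref{subdomain} therefore yields
\begin{equation}
\int_{\partial U}\log^{+}\Phi\,d\omega_{U}\leq\log^{+}\Phi(z)+C. \label{logPhi}
\end{equation}

Let $Q$ be the maximum of the continuous function $h-\log^{+}\Phi$ on $\overline{G_{r}}$. This function vanishes on $\partial G_{r}$, so that $Q\geq0$. As $\omega_{U}(\partial U\cap\partial G_{r})\geq1/C_{0}$, Equation \eqref{logPhi} gives
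\[h(z)=\int_{\partial U}h\,d\omega_{U}\leq\log^{+}\Phi(z)+C+\big(1-\tfrac{1}{C_{0}}\big)Q.\]
Taking the supremum over $z$ shows that $Q \leq CC_{0}$. By Koebe's theorem we have $d\big(\psi(0)\big)\geq\frac{1}{8}$, whence $\Phi\big(\psi(0)\big)\leq16$, and the required bound follows.
\end{proof}

Let $F$ be a smooth function on $\mathbb{C}$ with $\|F\|_{Y}\leq1$. For $b \in A(Y)$ we define
\begin{equation}
Lb(z)=\frac{1}{\pi}\iint_{G}\frac{b(\zeta)\overline{\partial}F(\zeta)}{z-\zeta}dA(\zeta). \label{Ldef}
\end{equation}
This function is continuous on the sphere and holomorphic off $Y\cap\mathrm{supp}\,\overline{\partial}F$, and the difference $bF-Lb$ lies in $A(Y)$. There is no bound for $L1$ that is independent of $F$, but a suitable multiplier restores such a bound.

\begin{prop}
For every $z_{0} \in Y$ there is a polynomial $b$ with $|b(z_{0})|\geq1$, $\|b\|_{Y} \leq C$, and $\|Lb\|_{\mathbb{C}} \leq C$. The constant $C$ depends neither on $F$ nor on $z_{0}$. \label{multiplier}
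\end{prop}

\begin{proof}
It suffices to bound $b$ and $Lb$ on $\partial G$, since the maximum principle applies to $Lb$ outside $Y$, and to $b$ and $bF-Lb$ inside $G$.

If $z_{0}\in\partial G$, take $p \in A(Y)$ with $p(z_{0})=1$ and $|p|<1$ elsewhere. Then $p^{j}\to0$ in $L^{3}(G)$, so that $L(p^{j})\to0$ uniformly by H\"{o}lder's inequality. A polynomial that is close to $2p^{j}$, with $j$ large, has the required properties.

Assume now that $z_{0} \in G$, and choose $\psi$ with $\psi(0)=z_{0}$. Let $s\geq1$ be the infimum of $\max\{\|b\|_{\partial G},\|Lb\|_{\partial G}\}$ over the polynomials with $b(z_{0})=1$. The Hahn--Banach theorem produces measures $\mu$ and $\nu$ on $\partial G$, with $\|\mu\|+\|\nu\|\leq1/s$, such that
\begin{equation}
b(z_{0})=\int b\,d\mu+\int Lb\,d\nu=\int b\,d\mu+\frac{1}{\pi}\iint_{G}b\,\overline{\partial}F\,\mathcal{C}\nu\,dA \label{dual}
\end{equation}
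for every polynomial $b$, hence for every $b \in A(Y)$. Set $u=\psi'\cdot(\mathcal{C}\nu\circ\psi)$. Applying Lemma \ref{Nevanlinna} to $s\nu$ and exponentiating the majorant, we find a holomorphic function $B$ on $\mathbb{D}$ with
\[|B|\leq1,\qquad|Bu|\leq1/s,\qquad\text{and}\qquad|B(0)| \geq e^{-C}.\]
We substitute $b=B(\rho\psi^{-1})$ into Equation \eqref{dual} and let $\rho$ increase to 1. Since $\mathcal{C}\nu$ is integrable on $G$, dominated convergence and Stokes' theorem show that the last term tends to
\[\frac{1}{\pi}\iint_{G}(B\circ\psi^{-1})\,\overline{\partial}F\,\mathcal{C}\nu\,dA=\lim_{r\to1}\frac{1}{2\pi i}\oint_{|w|=r}B\cdot(F\circ\psi)\cdot u\,dw.\]
The absolute value of this limit is at most $1/s$, and so is that of the term involving $\mu$. Thus $e^{-C}\leq2/s$, which is the desired bound on $s$.
\end{proof}

\section{Cutting a Spectral Set \label{Cut}}

We begin with the gluing step, which is the only part of the argument that uses the geometry of Hilbert space.

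\begin{lem}
Assume that $Y$ is $K$-spectral for $T$, and let $R$ commute with $T$. Suppose that for every $z \in Y$ there is a polynomial $b$ with $|b(z)|\geq1$, $\|b\|_{Y} \leq C_{1}$, and $\|b(T)R\|\leq1$. Then $\|R\| \leq CK^{2}$, where $C$ depends only on $C_{1}$. \label{gluing}
\end{lem}

\begin{proof}
By compactness there are finitely many such polynomials $b_{k}$ with $\max_{k}|b_{k}|\geq\frac{1}{2}$ on $Y$. Theorem \ref{corona} yields $e_{k} \in H^{\infty}(\mathbb{D})$ with $\sum_{k}(b_{k}\circ\psi)e_{k}=1$ and $\sum_{k}|e_{k}| \leq C$. The inner--outer factorization allows us to write $e_{k}=\alpha_{k}\gamma_{k}$, with $|\alpha_{k}|^{2}=|\gamma_{k}|^{2}=|e_{k}|$ almost everywhere on $\mathbb{T}$. Then $\sum_{k}|\alpha_{k}|^{2}$ and $\sum_{k}|\gamma_{k}|^{2}$ are at most $C$ on $\mathbb{D}$, by subharmonicity.

For $\rho<1$ let $\alpha_{k}^{\rho}=\alpha_{k}(\rho\psi^{-1})$ and $\gamma_{k}^{\rho}=\gamma_{k}(\rho\psi^{-1})$, and set $e^{\rho}=\sum_{k}b_{k}\alpha_{k}^{\rho}\gamma_{k}^{\rho}$. These functions lie in $A(Y)$, and $e^{\rho}\to1$ uniformly as $\rho\to1$ because the functions $b_{k}\circ\psi$ are uniformly continuous. For unit vectors $x$ and $x'$ we have
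\begin{align*}
|\langle e^{\rho}(T)Rx,x'\rangle|&=\Big|\sum_{k}\big\langle b_{k}(T)R\alpha_{k}^{\rho}(T)x,\gamma_{k}^{\rho}(T)^{*}x'\big\rangle\Big|\\
&\leq\Big(\sum_{k}\|\alpha_{k}^{\rho}(T)x\|^{2}\Big)^{1/2}\Big(\sum_{k}\|\gamma_{k}^{\rho}(T)^{*}x'\|^{2}\Big)^{1/2}.
\end{align*}
Now identify $A(Y)$ with the disc algebra via $\psi$. The maps $\alpha\mapsto\alpha(T)x$ and $\gamma\mapsto\gamma(T)^{*}x'$ have norm at most $K$, and the latter is linear as a map into the conjugate Hilbert space. Theorem \ref{summing} thus bounds the right hand side by $CK^{2}$, and it remains to let $\rho\to1$.
\end{proof}

Our first main result follows.
\begin{thm}
Let $G$ be a bounded Jordan domain with $\beta(G)\leq\beta_{0}$, and assume that $Y=\overline{G}$ is $K_{Y}$-spectral for $T$. If a closed subset $X$ of the sphere is $K_{X}$-spectral for $T$, then $X \cap Y$ is $CK_{Y}^{2}(K_{X}+K_{Y})$-spectral for $T$, where $C$ depends only on $\beta_{0}$. \label{positive}
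\end{thm}

\begin{proof}
Let $f$ be a rational function with $\|f\|_{X \cap Y}<1$. Take a smooth function $0\leq\chi\leq1$ that equals 1 near $X \cap Y$ and is supported in $\{|f|<1\}$, and define $L$ as in Equation \eqref{Ldef} with $F=\chi f$. Given $z_{0} \in Y$, let $b$ be the polynomial from Proposition \ref{multiplier}, and set
\[g=Lb\qquad\text{and}\qquad h=bF-g.\]
The compact set $Y\cap\mathrm{supp}\,\overline{\partial}F$ is disjoint from $X$. Hence $g$ is holomorphic near $X$, and $\|g(T)\| \leq CK_{X}$. The function $h$ is continuous on $\mathbb{C}$, bounded by $C$ on $Y$, and holomorphic both in $G$ and near $X \cap Y\supseteq\sigma(T)$. Lemma \ref{calculus} therefore gives $\|h(T)\| \leq CK_{Y}$. As $bf=g+h$ near $\sigma(T)$, we get
\[\|b(T)f(T)\| \leq C(K_{X}+K_{Y}).\]
Lemma \ref{gluing}, with $R$ equal to $f(T)$ divided by the right hand side, now yields the asserted bound.
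\end{proof}

\section{Commutators with Martingales \label{Mart}}

We turn to the negative result, starting with its operator-theoretic part. Let $\mathcal{F}_{1}\subseteq\mathcal{F}_{2}\subseteq\ldots$ be a filtration of a probability space, and fix $N\geq1$. On the Hilbert space $\mathcal{H}_{N}=\bigoplus_{n=N+1}^{2N}L^{2}(\mathcal{F}_{n})$ of adapted sequences we define
\begin{equation}
(Wg)_{n}=\sum_{N<k<n}\frac{g_{k}}{n-k},\qquad\text{so that}\qquad\|W\|\leq1+\log N. \label{Wdef}
\end{equation}
A bounded adapted sequence $a=(a_{n})$ acts on $\mathcal{H}_{N}$ by $(ag)_{n}=a_{n}g_{n}$. We also allow matrix-valued $a_{n}$, acting on vector-valued $g_{n}$.

\begin{lem}
If $m=(m_{n})$ is a matrix-valued martingale then $\big\|[m,W]\big\|\leq\pi\|m_{2N}\|_{\infty}$. \label{martingale}
\end{lem}

\begin{proof}
With $d_{l}=m_{l}-m_{l-1}$, and with all the indices between $N+1$ and $2N$, we have
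\[\big([m,W]g\big)_{n}=\sum_{k<n}\frac{(m_{n}-m_{k})g_{k}}{n-k}=\sum_{l=N+2}^{n}d_{l}\sum_{k<l}\frac{g_{k}}{n-k}.\]
The inner sum is $\mathcal{F}_{l-1}$-measurable, so that the terms with different $l$ are orthogonal. For fixed $l$, the matrix $\big(\frac{1}{n-k}\big)_{k<l \leq n}$ is a section of the Hilbert matrix, whose norm is $\pi$. Hence
\[\big\|[m,W]g\big\|^{2}=\sum_{l}\mathbb{E}\sum_{n \geq l}\bigg|\sum_{k<l}\frac{d_{l}g_{k}}{n-k}\bigg|^{2}\leq\pi^{2}\sum_{k}\sum_{l>k}\mathbb{E}|d_{l}g_{k}|^{2}.\]
The decomposition $m_{2N}g_{k}=m_{k}g_{k}+\sum_{l>k}d_{l}g_{k}$ is orthogonal as well, so that the sum over $l>k$ is at most $\|m_{2N}\|_{\infty}^{2}\mathbb{E}|g_{k}|^{2}$.
\end{proof}

Oscillating sequences behave differently.
\begin{lem}
Fix $c>0$, and for every $N$ let $f^{N}=(f_{n}^{N})$ be a bounded adapted scalar sequence. Assume that on an event of probability at least $c$ we have $f_{n}^{N}=(-1)^{n+1}+o(1)$ as $N\to\infty$, uniformly on that event and in $N<n\leq2N$. Then $\big\|[f^{N},W]\big\|\geq\big(\sqrt{c}-o(1)\big)\log N$. \label{oscillating}
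\end{lem}

\begin{proof}
We apply the commutator to the vector all of whose entries are 1, which has norm $\sqrt{N}$. On the given event, the entry of the result with index $n=N+j$ satisfies
\[\bigg|\sum_{k=1}^{j-1}\frac{f_{n}^{N}-f_{n-k}^{N}}{k}\bigg|\geq\sum_{k<j,\ k\text{ odd}}\frac{2}{k}-o(\log N)\geq\log j-o(\log N).\]
The assertion follows by summing the squares over $1 \leq j \leq N$.
\end{proof}

\section{Layers of Small Discs \label{Discs}}

For the next two sections we assume that the harmonic measure of $G$ is not absolutely continuous with respect to $\ell$. After fixing $\psi$, this provides a compact set $S\subseteq\mathbb{T}$ with
\begin{equation}
|S|>0\qquad\text{and}\qquad\ell\big(\psi(S)\big)=0. \label{Sdef}
\end{equation}
The goal of this section is to construct a meromorphic function that is close to 1 on a given compact part of $\mathbb{D}$ and close to 0 on $S$, and whose poles lie at points where $\psi'$ is close to a prescribed value.

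For $v\in\mathbb{D}$ with $y(v)=1-|v|<\frac{1}{10}$, let $I(v)\subseteq\mathbb{T}$ be the closed arc with center $v/|v|$ and length $20y(v)$. The disc $D\big(v,2y(v)\big)$ is contained in the sector over $I(v)$. We shall use the kernel
\[k(w,v)=\frac{1}{2}\bigg(\frac{v+w}{v-w}+\frac{1+\overline{v}w}{1-\overline{v}w}\bigg),\qquad\text{which equals }i\,\mathrm{Im}\frac{1+\overline{v}w}{1-\overline{v}w}\text{ for }w\in\mathbb{T}.\]

\begin{lem}
If $w\in\mathbb{D}$ and $\mathrm{Re}\,k(w,v)<0$ then $1-|w|<y(v)$, $|w-v|<2y(v)$, and
\[\mathrm{Re}\,k(w,v)\geq-\frac{4(1-|w|)}{|w-v|\,y(v)}.\] \label{kernel}
\end{lem}

\begin{proof}
The identity $|1-\overline{v}w|^{2}=|v-w|^{2}+(1-|v|^{2})(1-|w|^{2})$ gives
\[2\,\mathrm{Re}\,k(w,v)=(1-|w|^{2})\frac{(1+|v|^{2})|v-w|^{2}-(|w|^{2}-|v|^{2})(1-|v|^{2})}{|v-w|^{2}|1-\overline{v}w|^{2}}.\]
This can be negative only if $|w|>|v|$ and $|v-w|<1-|v|^{2}$. The lower bound then follows from $|w|^{2}-|v|^{2}\leq2|w-v|$ and $|1-\overline{v}w| \geq y(v)$.
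\end{proof}

\begin{prop}
Let $M\geq1000$ be an integer, and set $\eta=M^{-2/3}$. Take $t>0$, $r<1$, and a neighborhood $\mathcal{N}$ of $S$ in $\overline{\mathbb{D}}$. Then there is a finite family $\mathcal{D}$ of open discs, with disjoint closures contained in $\mathcal{N}\cap\mathbb{D}$, and there is a meromorphic function $\Theta$ on $\mathbb{D}$, with poles only at their centers, such that the following assertions hold with an absolute constant $C$.
\begin{enumerate}[$(i)$]
\item The total circumference of the discs is at most $2M\eta$, and on them we have $|\psi'/t-1| \leq C\eta$.
\item $\mathrm{Re}\,\Theta\geq-CM^{-1/3}$ outside the discs.
\item $|\Theta(w)-1|\leq1/M$ for $|w| \leq r$.
\item $\Theta$ is the sum of a function in $H^{2}$ and a rational function with no poles on $\mathbb{T}$, and $\|\Theta\|_{L^{2}(S)} \leq CM^{-1/2}$.
\end{enumerate} \label{layers}
\end{prop}

\begin{proof}
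Consider the arcs $I(v)$ that meet $S$ and for which $|\psi'(v)/t-1|<\eta$. By Lemma \ref{Plessner}, almost every point of $S$ lies in arbitrarily short arcs of this kind. Vitali's covering theorem thus yields finite sets $\Lambda_{1},\Lambda_{2},\ldots$ of such points $v$, which we call layers, with the following properties. The arcs from each layer are pairwise disjoint, the measure of the symmetric difference between their union and $S$ tends to 0, and
\begin{equation}
\max_{v\in\Lambda_{l+1}}y(v)<\tfrac{1}{4}\min_{v\in\Lambda_{l}}y(v). \label{lacunary}
\end{equation}
Define
\[H_{l}(w)=\sum_{v\in\Lambda_{l}}|I(v)|\frac{1+\overline{v}w}{1-\overline{v}w},\quad R_{l}(w)=\sum_{v\in\Lambda_{l}}|I(v)|k(w,v),\quad H(w)=\int_{S}\frac{\zeta+w}{\zeta-w}\frac{|d\zeta|}{2\pi}.\]
The measures $\sum_{v\in\Lambda_{l}}|I(v)|\delta_{v}$ converge weakly to the normalized Lebesgue measure of $\mathbb{T}$ restricted to $S$. Hence both $H_{l}$ and $R_{l}$ tend to $H$ locally uniformly in $\mathbb{D}$.

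The real part of $H_{l}$ on $\mathbb{T}$ is the sum of the Poisson kernels of the points $v\in\Lambda_{l}$, with the weights $|I(v)|$. The Poisson integral at $v$ of a function in $L^{2}(\mathbb{T})$ is bounded by $C$ times the value of its Hardy--Littlewood maximal function at any point of $I(v)$. Since the arcs are disjoint and $H_{l}(0)$ is real, duality gives $\|H_{l}\|_{H^{2}} \leq C$. Thus $H_{l} \to H$ weakly in $H^{2}$, and after passing to a subsequence we have $|\langle H_{j}-H,H_{l}-H\rangle|\leq2^{-l}$ for $j<l$. Every set $J$ of $M$ indices then satisfies
\begin{equation}
\bigg\|\frac{1}{M}\sum_{l \in J}H_{l}-H\bigg\|_{H^{2}} \leq CM^{-1/2}. \label{average}
\end{equation}

We take $J$ to consist of $M$ large indices, and set
\[\mathcal{D}=\Big\{D\big(v,\eta y(v)\big)\Big|v\in\bigcup_{l \in J}\Lambda_{l}\Big\}\qquad\text{and}\qquad\Theta=1-H+\frac{1}{M}\sum_{l \in J}R_{l}.\]
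When the indices are large enough, the closed discs lie in $\mathcal{N}$ and part $(iii)$ holds. Discs from one layer lie in disjoint sectors, and those from different layers are separated by Equation \eqref{lacunary}. Each layer contributes at most $2\eta$ to the total circumference, so that part $(i)$ follows from Koebe's distortion theorem. Almost everywhere on $S$ we have $\mathrm{Re}\,H=1$ and $R_{l}=i\,\mathrm{Im}\,H_{l}$, and Equation \eqref{average} yields part $(iv)$.

For part $(ii)$, take $w$ outside the discs, and note that $\mathrm{Re}(1-H)\geq0$. By Lemma \ref{kernel}, each layer contains at most one point $v$ with $\mathrm{Re}\,k(w,v)<0$. This point satisfies $y(v)>1-|w|$, and the real part of its term in $R_{l}(w)$ is at least $-C\frac{1-|w|}{\eta y(v)}$. By Equation \eqref{lacunary}, the sum of these bounds over all the layers is at least $-C/\eta$. Since $M\eta=M^{1/3}$, the proof is complete.
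\end{proof}

\section{The Counterexample \label{Counter}}

We now apply Proposition \ref{layers} infinitely many times. The point of making $\psi'$ nearly constant on the discs is that the failure of the mean value property becomes a sum of contour integrals with respect to $dz$. Such a sum is small by Stokes' theorem, since the discs cluster near a set of length 0.

Fix an open disc $\Omega$ containing $Y$, and set $\varepsilon_{n}=e^{-4n}$. Given radii $r_{1}<r_{2}<\ldots$, we denote by $\xi_{n}$ the point where a planar Brownian motion started at 0 first meets the circle $|w|=r_{n}$, and by $\xi_{\infty}$ the point where it first meets $\mathbb{T}$. Let $\mathcal{F}_{n}$ be generated by $\xi_{1},\ldots,\xi_{n}$. Given $\mathcal{F}_{n}$, with $\xi_{n}=p$, the distribution of $\xi_{n+1}$ on its circle is $\frac{1}{2\pi i}\kappa_{p,r_{n+1}}(w)dw$, where
\[\kappa_{p,\rho}(w)=\frac{\rho^{2}-|p|^{2}}{(w-p)(\rho^{2}-\overline{p}w)}.\]

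\begin{prop}
There are radii $r_{n}$ increasing to 1, finite families $\mathcal{D}_{n}$ of open discs with disjoint closures in $\{r_{n}<|w|<r_{n+1}\}$, and meromorphic functions $\Theta_{n}$ on $\mathbb{D}$ with poles only in the discs of $\mathcal{D}_{n}$, for which the following assertions hold.
\begin{enumerate}[$(i)$]
\item $\mathrm{Re}\,\Theta_{n}\geq-\varepsilon_{n}$ outside the discs of $\mathcal{D}_{n}$, and $|\Theta_{n}(w)-1|\leq\varepsilon_{n}$ for $|w| \leq r_{n}$.
\item $\mathbb{P}\big(\xi_{\infty} \in S,\ |\Theta_{n}(\xi_{k})|>\varepsilon_{n}\big)\leq\varepsilon_{n}$ for every $k>n$.
\item Set $X=\overline{\Omega}\setminus\bigcup_{n}\bigcup_{\Delta\in\mathcal{D}_{n}}\psi(\Delta)$. If $a$ is a matrix-valued rational function with $\|a\|_{X}\leq1$ and $a_{n}=a\big(\psi(\xi_{n})\big)$, then $\big\|\mathbb{E}(a_{n+1}|\mathcal{F}_{n})-a_{n}\big\|_{\infty}\leq\varepsilon_{n}$.
\end{enumerate} \label{construction}
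\end{prop}

\begin{proof}
We call the sets $\psi(\Delta)$ with $\Delta\in\mathcal{D}_{n}$ the holes of generation $n$. Let $\Gamma_{n}$ be the union of the positively oriented circles $\partial\Delta$ with $\Delta\in\mathcal{D}_{n}$. Starting with $r_{1}=\frac{1}{2}$, we assume that $r_{n}$ and all the objects with smaller indices are defined, and make the following choices in order.

First, set $\mathcal{A}_{n}=\big\{\frac{1+r_{n}}{2}\leq|w|\leq1\big\}$, and let $c_{n}$ be 1 plus the maximum of $|\kappa_{p,1}(w)|$ for $|p|=r_{n}$ and $w\in\mathcal{A}_{n}$. We choose $M_{n}$ so large that $c_{n}M_{n}^{-1/3}/\varepsilon_{n}$ is smaller than a suitable absolute constant, and write $\eta_{n}=M_{n}^{-2/3}$.

Second, as $\psi$ is a homeomorphism on $\overline{\mathbb{D}}$, the Stone--Weierstrass theorem gives a polynomial $\varphi_{n}(p,z)$ in $p$, $\overline{p}$, $z$, and $\overline{z}$ such that
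\begin{equation}
\big|\varphi_{n}\big(p,\psi(w)\big)-\kappa_{p,1}(w)\big|\leq\eta_{n}\qquad\text{for }|p|=r_{n}\text{ and }w\in\mathcal{A}_{n}. \label{phiapprox}
\end{equation}
We denote the maximum of $|\varphi_{n}|$ on $\{|p|=r_{n}\}\times\overline{\Omega}$ by $s_{n}$.

Third, by part $(i)$ of Proposition \ref{layers} the length of $\psi(\Gamma_{n})$ will be at most $CM_{n}\eta_{n}t_{n}$ when we use the parameter $t_{n}$. We can therefore choose $t_{n}>0$ so small that
\begin{equation}
\ell\big(\psi(\Gamma_{n})\big)\leq2^{-n}t_{k}\varepsilon_{k}/s_{k}\qquad\text{for every }k<n. \label{short}
\end{equation}

Fourth, by Equation \eqref{Sdef} we can cover $\psi(S)$ by finitely many discs whose radii have an arbitrarily small sum. Hence there are smooth functions $0\leq\chi\leq1$ that equal 1 near $\psi(S)$, are supported arbitrarily close to that set, and have arbitrarily small $\iint(\chi+|\nabla\chi|)dA$. We choose one of them, $\chi_{n}$, with support in $\Omega$ and away from the holes of the earlier generations, such that
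\begin{equation}
\iint\big|\overline{\partial}\big(\chi_{n}\varphi_{n}(p,\cdot)\big)\big|dA \leq t_{n}\varepsilon_{n}\qquad\text{for }|p|=r_{n}. \label{cutoff}
\end{equation}

Fifth, we obtain $\mathcal{D}_{n}$ and $\Theta_{n}$ from Proposition \ref{layers}, with $M_{n}$, $t_{n}$, $r_{n}$, and a neighborhood $\mathcal{N}\subseteq\mathcal{A}_{n}$ of $S$ on which $\chi_{n}\circ\psi=1$. The choice of $M_{n}$ gives part $(i)$, and by Chebyshev's inequality it also gives $\mathbb{P}\big(\xi_{\infty} \in S,\ |\Theta_{n}(\xi_{\infty})|>\varepsilon_{n}/2\big)\leq\varepsilon_{n}/2$.

Finally, we take $r_{n+1}$ so close to 1 that the closures of the new discs lie in $\{|w|<r_{n+1}\}$, that part $(ii)$ holds for any choice of the later radii, and that
\begin{equation}
\int_{\Gamma_{n}}|\kappa_{p,r_{n+1}}-\kappa_{p,1}||dw|\leq\varepsilon_{n}\quad\text{and}\quad\sum_{k \leq n}\int_{\Gamma_{k}}|\kappa_{q,\rho}||dw|\leq\varepsilon_{n+1} \label{radius}
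\end{equation}
whenever $|p|=r_{n}$ and $|q|=r_{n+1}<\rho\leq1$. This is possible because the value of $\Theta_{n}$ at the exit point from $\rho\mathbb{D}$ tends to $\Theta_{n}(\xi_{\infty})$ in probability as $\rho\to1$, and because $\kappa_{q,\rho}$ tends to 0 locally uniformly in $\mathbb{D}$ as $|q|\to1$.

\smallskip

It remains to verify part $(iii)$. Fix $a$ and a point $p$ with $|p|=r_{n}$. By the residue theorem, the value of $\mathbb{E}(a_{n+1}|\mathcal{F}_{n})-a_{n}$ when $\xi_{n}=p$ is
\[\frac{1}{2\pi i}\sum_{k \leq n}\int_{\Gamma_{k}}(a\circ\psi)\kappa_{p,r_{n+1}}dw.\]
Equation \eqref{radius}, for the indices $n-1$ and $n$, shows that the sum here differs from $\int_{\Gamma_{n}}(a\circ\psi)\kappa_{p,1}dw$ by at most $2\varepsilon_{n}$. On $\Gamma_{n}$ we have $\big|\kappa_{p,1}-\varphi_{n}(p,\psi)\psi'/t_{n}\big| \leq Cc_{n}\eta_{n}$, by Equation \eqref{phiapprox} and part $(i)$ of Proposition \ref{layers}. Therefore
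\[\bigg\|\int_{\Gamma_{n}}(a\circ\psi)\kappa_{p,1}dw-\frac{1}{t_{n}}\int_{\psi(\Gamma_{n})}a\chi_{n}\varphi_{n}(p,\cdot)dz\bigg\| \leq Cc_{n}M_{n}\eta_{n}^{2}=Cc_{n}M_{n}^{-1/3}\leq\varepsilon_{n}.\]

Take $j \geq n$ such that all the poles of $a$ in $\overline{\Omega}$ lie in holes of generation at most $j$, and let $X_{j}$ be the complement of all such holes in $\overline{\Omega}$. Then $\|a\|_{X_{j}}\leq1$, by the maximum principle in the other holes. Since $\chi_{n}$ vanishes near $\partial\Omega$ and near the holes of generation less than $n$, Stokes' theorem gives
\[\sum_{k=n}^{j}\int_{\psi(\Gamma_{k})}a\chi_{n}\varphi_{n}(p,\cdot)dz=-2i\iint_{X_{j}}a\,\overline{\partial}\big(\chi_{n}\varphi_{n}(p,\cdot)\big)dA.\]
The right hand side has norm at most $2t_{n}\varepsilon_{n}$ by Equation \eqref{cutoff}, and the terms with $k>n$ contribute at most $t_{n}\varepsilon_{n}$ by Equation \eqref{short}. The term with $k=n$ thus has norm at most $3t_{n}\varepsilon_{n}$. Altogether we obtain the bound $\frac{2+1+3}{2\pi}\varepsilon_{n}\leq\varepsilon_{n}$, as required.
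\end{proof}

We are now in a position to establish the second main result.
\begin{thm}
Let $G$ be a bounded Jordan domain whose harmonic measure is not absolutely continuous with respect to length, and set $Y=\overline{G}$. Then there is a compact set $X\subseteq\mathbb{C}$ with the following property. For every $K>1$ there is an operator $T$ on a separable Hilbert space for which $X$ and $Y$ are completely $K$-spectral, but for which $X \cap Y$ is not $K'$-spectral for any $K'$. \label{negative}
\end{thm}

\begin{proof}
Take $X$ and the filtration from Proposition \ref{construction}, and set $\delta=(K-1)/4$. Let $Z_{N}$ be the normal operator on $\mathcal{H}_{N}$ that is defined by the adapted sequence $\big(\psi(\xi_{n})\big)$. Its spectrum is the union of the curves $\psi(r_{n}\mathbb{T})$ with $N<n\leq2N$, which lies in $X \cap G$. We define
\[T_{N}=\begin{pmatrix}I & -\delta W \\ 0 & I\end{pmatrix}\begin{pmatrix}Z_{N} & 0 \\ 0 & Z_{N}\end{pmatrix}\begin{pmatrix}I & \delta W \\ 0 & I\end{pmatrix},\]
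so that every rational function $a$ with poles off $\sigma(Z_{N})$ satisfies
\begin{equation}
a(T_{N})=\begin{pmatrix}a(Z_{N}) & \delta[a(Z_{N}),W] \\ 0 & a(Z_{N})\end{pmatrix}. \label{aTN}
\end{equation}

Let $a$ be a matrix-valued rational function, and write $a_{n}=a\big(\psi(\xi_{n})\big)$. If $\|a\|_{Y}\leq1$ then $(a_{n})$ is a martingale. If $\|a\|_{X}\leq1$ then part $(iii)$ of Proposition \ref{construction} shows that for $N<n\leq2N$, the martingale
\[m_{n}=a_{n}-\sum_{N<k<n}\big(\mathbb{E}(a_{k+1}|\mathcal{F}_{k})-a_{k}\big)\]
differs from $a_{n}$ by at most $\sum_{k>N}\varepsilon_{k}\leq\varepsilon_{N}$. In either case Lemma \ref{martingale} gives
\[\big\|[a(Z_{N}),W]\big\|\leq\pi(1+\varepsilon_{N})+2\varepsilon_{N}(1+\log N)\leq4,\]
and hence $\|a(T_{N})\|\leq1+4\delta=K$. Applying this bound to the coordinate function and to resolvents shows that $T=\bigoplus_{N}T_{N}$ is bounded, with spectrum in $X \cap Y$. Thus $X$ and $Y$ are completely $K$-spectral for $T$.

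\smallskip

For the intersection, define the positive numbers $\tau_{k}=e^{\pi(2N+1-k)}-e^{\pi(2N-k)}$ and the function
\[\Psi_{N}=1+\sum_{k=N+1}^{2N}\tau_{k}\Theta_{k},\qquad\text{noting that}\qquad1+\sum_{k=n}^{2N}\tau_{k}=e^{\pi(2N+1-n)}.\]
Let $E_{N}$ be the union of the discs from $\mathcal{D}_{k}$ with $N<k\leq2N$. By part $(i)$ of Proposition \ref{construction} we have $\mathrm{Re}\,\Psi_{N}\geq1-e^{(\pi-4)N}>0$ on $\mathbb{D} \setminus E_{N}$. Using the principal branch of the logarithm, the function $f_{N}=\exp(i\log\Psi_{N})$ is therefore holomorphic and bounded by $e^{\pi/2}$ on a neighborhood of that set in $\mathbb{D}$.

Consider the event on which $\xi_{\infty} \in S$ and $|\Theta_{k}(\xi_{n})|\leq\varepsilon_{k}$ for all $N<k<n\leq2N$. Its probability is at least $|S|-N^{2}\varepsilon_{N}$, by part $(ii)$ of the same proposition. Since $|\Theta_{k}(\xi_{n})-1|\leq\varepsilon_{k}$ for $k \geq n$, on this event we have
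\[\big|\Psi_{N}(\xi_{n})-e^{\pi(2N+1-n)}\big| \leq e^{(\pi-4)N},\quad\text{and hence}\quad f_{N}(\xi_{n})=(-1)^{n+1}+O(e^{(\pi-4)N}).\]
Lemma \ref{oscillating} now shows that
\begin{equation}
\big\|[(f_{N}\circ\psi^{-1})(Z_{N}),W]\big\|\to\infty\qquad\text{as }N\to\infty. \label{unbounded}
\end{equation}

Fix $N$. For $\rho<1$ close enough to 1, the function $f_{N}(\rho w)$ is holomorphic near $\overline{\mathbb{D}} \setminus E_{N}$, with the same bound $e^{\pi/2}$. The set $Y\setminus\psi(E_{N})$ contains $X \cap Y$ and has finitely many complementary components, so that $f_{N}(\rho\psi^{-1})$ is a uniform limit of rational functions on it by Mergelyan's theorem (see \cite{Ga}). As $\rho\to1$ these functions converge to $f_{N}\circ\psi^{-1}$ uniformly on $\sigma(Z_{N})$. If $X \cap Y$ were $K'$-spectral for $T$, then Equation \eqref{aTN} would therefore bound the norm in Equation \eqref{unbounded} by $e^{\pi/2}K'/\delta$ for every $N$. This contradiction finishes the proof.
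\end{proof}

\begin{rmk}
By Paulsen's similarity theorem (see Chapter 9 of \cite{Pa}), a similarity of condition number at most $K$ transforms $T$ into an operator for which $Y$ is a complete spectral set. Hence in Theorem \ref{negative} one can arrange that $Y$ is spectral in the original sense of \cite{vN}, with $X$ being completely $K^{2}$-spectral. \label{exact}
\end{rmk}

\section{Some Examples \label{Examples}}

In this section we apply the two theorems to familiar classes of domains.

If $G$ is convex then the rotation theorem for convex maps gives $\big|\arg\big(\psi'/\psi'(0)\big)\big|<\pi$ for every $\psi$, so that $\beta(G)\leq\sqrt{2}\pi$. The constant in Theorem \ref{positive} is thus absolute for convex domains, with the following consequence.
\begin{cor}
There is an absolute constant $C$ such that if $X$ is $K$-spectral for $T$, then the intersection of $X$ with the closed numerical range of $T$ is $CK$-spectral for $T$. \label{numrange}
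\end{cor}

\begin{proof}
By \cite{CP}, the closed $\varepsilon$-neighborhood $Y_{\varepsilon}$ of the numerical range is $(1+\sqrt{2})$-spectral for $T$. It is the closure of a convex domain, so that $X \cap Y_{\varepsilon}$ is $CK$-spectral by Theorem \ref{positive}. For a fixed rational function we can now let $\varepsilon$ tend to 0.
\end{proof}

If $\partial G$ is Ahlfors regular, namely $\ell\big(\partial G \cap D(z,r)\big) \leq Cr$ for all $z$ and $r$, then $\beta(G)$ is finite by \cite{Zi}. Sets with several boundary curves are handled by iteration.
\begin{cor}
Let $Y_{1},\ldots,Y_{n}$ be images, under M\"{o}bius transformations, of the closures of bounded Jordan domains $G_{j}$ with $\beta(G_{j})\leq\beta_{0}$, and let $X$ be any closed set. If all of these sets are $K$-spectral for $T$ then $X \cap Y_{1}\cap\ldots\cap Y_{n}$ is $K'$-spectral for $T$, where $K'$ depends only on $K$, $n$, and $\beta_{0}$. \label{several}
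\end{cor}

\begin{proof}
The M\"{o}bius transformation $\mu$ that takes $Y_{j}$ onto $\overline{G_{j}}$ has its pole off $\sigma(T)$, and a set is $K$-spectral for $T$ if and only if its image is $K$-spectral for $\mu(T)$. We may thus apply Theorem \ref{positive} once for each $j$.
\end{proof}
In contrast with \cite{DEY}, the curves in Corollary \ref{several} may be tangent, overlap, or cross infinitely many times, and the constant is independent of their relative position.

\smallskip

The hypothesis of Theorem \ref{negative} holds precisely when $\psi'$ fails to have a finite angular limit on a set of positive measure (see Chapter VI of \cite{GM} or Chapter 6 of \cite{Po}). The interior of the von Koch snowflake is a standard example. Another one is defined by
\[\psi'(w)=\exp\Big(c\sum_{j=1}^{\infty}j^{-\alpha}w^{2^{j}}\Big),\qquad\text{with }\alpha>0\text{ and a small constant }c>0.\]
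Becker's criterion (see \cite{Po}) shows that $\psi$ maps $\mathbb{D}$ onto a bounded quasidisc, whose boundary is asymptotically conformal. The lacunary series lies in $\mathrm{BMOA}$ when $\alpha>\frac{1}{2}$, while for $\alpha\leq\frac{1}{2}$ it has finite radial limits almost nowhere. For this family our results are therefore complete: the intersection with $Y$ always preserves $K$-spectrality, up to the constant, if and only if $\alpha>\frac{1}{2}$.

When $\beta(G)=\infty$ but the harmonic measure is absolutely continuous, $\log\psi'$ still has arbitrarily large oscillation over suitable small arcs. It is plausible that any finite part of the construction from Section \ref{Counter} can be carried out over such an arc. We have not proved this, and we state the expected outcome as follows.
\begin{conj}
The conclusion of Theorem \ref{negative} holds for every bounded Jordan domain $G$ with $\beta(G)=\infty$.
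\end{conj}

\end{document}
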